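\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Step}[2]{\par\medskip\noindent\textbf{Step #1.} \textit{#2}\par\nopagebreak\smallskip}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Gr}{\operatorname{Gr}}
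\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tmax}{\mathscr T^{\max}}
\newcommand{\Tlog}{T_{\overline X}(-\log D)}

\title[Polynomial bounds for totally geodesic subvarieties]
{Polynomial bounds in each codimension for totally geodesic subvarieties of non-arithmetic ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in a non-arithmetic ball quotient $X$ of dimension $n$,
possibly an orbifold, the maximal complex totally geodesic subvarieties
of codimension $c$ have total absolute Euler characteristic at most
$(n+1)^{8c}|\chi(X)|$. For hypersurfaces the constant is $\frac32n^4$.
This lowers the constant in the linear bound of Hu--Zhang from
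$n^{O(n^2)}$ to $n^{O(n)}$, and for surfaces from more than $10^{17}$ to
$24$. A Deligne--Mostow lattice shows that $24$ cannot be replaced by a
number smaller than $7$, and that the number of totally geodesic curves
can grow linearly with the volume.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and main results}
Let $n\geq2$, and give the complex ball $\B^n$ its invariant metric of
holomorphic sectional curvature $-1$. We study the quotients
\[
X:=\Gamma\backslash\B^n
\]
by lattices $\Gamma\subset\PU(n,1)$, which may have torsion.
Non-arithmetic lattices are known to exist for $n=2$ and $n=3$; see for
instance \cite{DM,Mostow}.

A \textit{totally geodesic subvariety} $S\subset X$ is the image of a
complex totally geodesic ball $\widetilde S\subset\B^n$, of dimension
$1\leq k<n$, on which its stabilizer $\Gamma_S\subset\Gamma$ acts with
finite covolume. It is equivalent to ask that the $\Gamma$-translates of
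$\widetilde S$ be locally finite; see \cite[Lemma 8.2]{BFMS}. Write
$\Tmax(X)$ for the set of those $S$ which are maximal for inclusion, and
$\Tmax_c(X)$ for its members of codimension $c$. Put
$Y_S:=\Gamma_S\backslash\widetilde S$, let $\Gamma_S^0\subset\Gamma_S$ be
the finite group fixing $\widetilde S$ pointwise, and set
\begin{equation}\label{eq:e}
e(X):=\frac{(n+1)!}{(4\pi)^n}\Vol(X),\qquad
e(S):=\frac{(k+1)!}{(4\pi)^k}\,\frac{\Vol(Y_S)}{\#\Gamma_S^0}.
\end{equation}
By Gauss--Bonnet, these are the absolute values of the orbifold Euler
characteristics of $\Gamma$ and $\Gamma_S$. For torsion-free $\Gamma$ they
are the positive integers $|\chi(X)|$ and $|\chi(Y_S)|$.

When $\Gamma$ is non-arithmetic, $\Tmax(X)$ is finite by the work of
Bader--Fisher--Miller--Stover \cite{BFMS} and of Baldi--Ullmo \cite{BU}.
Baldi--Urbanik \cite{BUr} showed how to compute this set for lattices
presented as monodromy groups. Hu--Zhang recently obtained a bound valid
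for all torsion-free lattices at once.

\begin{theorem}[{\cite[Theorem 1 \& Proposition 6.2]{HZ}}]\label{thm:HZ}
There are constants $C_n$ and $C_n'$ such that, for every torsion-free
non-arithmetic lattice $\Gamma\subset\PU(n,1)$,
\[
\#\Tmax(X)\leq C_n\Vol(X),\qquad
\sum_{S\in\Tmax(X)}e(S)\leq C_n'\,e(X).
\]
\end{theorem}

The formulas in \cite{HZ} give constants of size $n^{(5+o(1))n^2}$. For
surfaces, where nearly all known examples live, they give approximately
$\#\Tmax(X)\leq6\cdot10^{17}\chi(X)$. Our main result has a constant
which is polynomial in $n$ for each fixed codimension.

\begin{bigthm}\label{thm:main}
Let $n\geq2$ and let $\Gamma\subset\PU(n,1)$ be any non-arithmetic
lattice. For $1\leq c<n$,
\begin{equation}\label{eq:main}
\sum_{S\in\Tmax_c(X)}e(S)\leq(n+1)^{8c}\,e(X).
\end{equation}
For hypersurfaces,
\begin{equation}\label{eq:hyp}
\sum_{S\in\Tmax_1(X)}e(S)\leq\tfrac32\,n^4\,e(X).
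\end{equation}
In particular, the totally geodesic curves on a non-arithmetic surface
satisfy $\sum_Se(S)\leq24\,e(X)$.
\end{bigthm}

Call a totally geodesic subvariety $T$ \textit{arithmetic} if the lattice
$\Gamma_T/\Gamma_T^0$ is, and call $S$ \textit{isolated} if it is not
properly contained in an arithmetic $T$. Maximal subvarieties are
isolated. If $S\subsetneq T$ with $T$ arithmetic, the dense commensurator
of $\Gamma_T/\Gamma_T^0$ moves $\widetilde S$ to produce infinitely many
totally geodesic subvarieties. So there can be no bound for the
non-isolated ones.

\begin{bigcor}\label{cor:count}
Let $n\geq2$ and let $\Gamma\subset\PU(n,1)$ be a non-arithmetic lattice.
\begin{enumerate}
\item[\textup{(i)}] If $\Gamma$ is torsion-free, then
\[
\#\Tmax(X)\leq(n+1)^{8n}|\chi(X)|\leq(n+1)^{9n}\Vol(X).
\]
If moreover $n=2$, then $\#\Tmax(X)\leq24\chi(X)$, and
$\#\Tmax(X)\leq12\chi(X)$ for compact $X$.
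\item[\textup{(ii)}] The isolated subvarieties of codimension $c$ satisfy
\[
\sum_Se(S)\leq2^{c-1}(n+1)^{8c}\,e(X).
\]
\item[\textup{(iii)}] With or without torsion,
$\#\Tmax(X)\leq C_n''\Vol(X)$ for a constant $C_n''$ depending only on $n$.
\end{enumerate}
\end{bigcor}

For surfaces, the linear dependence on the volume is optimal, and the
constant $24$ in Theorem \ref{thm:main} is optimal up to a factor of at
most $24/7$.

\begin{bigthm}\label{thm:sharp}
There are $\varepsilon>0$ and smooth compact non-arithmetic quotients
$X_j$ of $\B^2$, with $\Vol(X_j)\to\infty$, such that
\[
\#\Tmax(X_j)\geq\varepsilon\Vol(X_j)
\quad\text{and}\quad
\sum_{S\in\Tmax(X_j)}e(S)\geq7\,e(X_j).
\]
\end{bigthm}

\noindent\textit{Remark.}
We do not determine the best constant for surfaces, and we prove no
optimality statement for $n\geq3$. The finiteness theorem of \cite{BFMS}
also covers totally real submanifolds. As in \cite{HZ}, these are not
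treated here, and we do not know whether they obey a uniform linear bound.

\subsection{Outline of the proof}
The framework is due to Hu--Zhang. Complex geodesics foliate a
compactification $Z$ of $\PP(T_X)$, and the proper invariant subvarieties
of $\PP(T_X)$ correspond to totally geodesic subvarieties. A Galois
conjugate of $\Gamma$ provides a Wronskian which vanishes on all of them.
The large constants in \cite{HZ} have three sources, and we replace each.

First, their Wronskian is formed in an exterior power whose rank can be
exponential in $n$. We form a Wronskian \emph{ideal} from a nef vector
subbundle of the adjoint local system. Its degree is $O(n^4)$; see
Proposition \ref{prop:wronskian}.

Second, they locate the invariant subvarieties by a descent through Nash
transforms, along which the degrees of the equations grow geometrically.
We show instead that an invariant component of codimension $m$ is detected
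on the blow-up of the first $m-1$ derivatives of the ideal, even when it
is not a component of their zero set. This gives a one-step B\'ezout
inequality, Theorem \ref{thm:bezout}. That boundedly many derivatives
should suffice is familiar from the multiplicity estimates of Gabrielov
\cite{Gabrielov} and Binyamini \cite{Binyamini}. The intersection
argument is modelled on the bound for distinguished subvarieties in
\cite[\S12.3]{Fulton} and \cite{EL}. For $n=2$ it resembles the count of
invariant lines of a plane foliation by its inflection divisor
\cite{Pereira}.

Third, they need a very ample line bundle on $Z$. Our inequality needs
only nef classes, whose intersection numbers we compute exactly.

\begingroup
\setlength{\parskip}{0pt}
\setcounter{tocdepth}{1}
\tableofcontents
\endgroup

\section{The Wronskian ideal}\label{sec:wronskian}

\subsection{Preliminaries}
The ratios bounded in Theorem \ref{thm:main} do not change in finite
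covers.

\begin{lemma}\label{lem:cover}
Let $\Gamma'\subset\Gamma$ have finite index $b$, and put
$X':=\Gamma'\backslash\B^n$. Then $e(X')=b\,e(X)$. The lifts
$S'\subset X'$ of a totally geodesic subvariety $S\subset X$ satisfy
$\sum_{S'}e(S')=b\,e(S)$, and they are maximal, or isolated, exactly when
$S$ is.
\end{lemma}

\begin{proof}
The groups $\Gamma$ and $\Gamma'$ single out the same balls
$\widetilde S$, with commensurable stabilizers. The lifts of $S$
correspond to the orbits of $\Gamma_S$ on $\Gamma'\backslash\Gamma$, and
$e(S')/e(S)$ is the cardinality of the orbit.
\end{proof}

In this section $\Gamma$ is non-arithmetic. After passing to a finite
cover, it is torsion-free, it lifts to $\rho_0:\Gamma\to\SU(n,1)$ with
unipotent cusp groups, and $X$ has a smooth projective toroidal
compactification $(\overline X,D)$. Here $D=\varnothing$ if $X$ is
compact. Let
\[
\pi:Z:=\PP\bigl(\Tlog\bigr)\longrightarrow\overline X
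\]
be the bundle of lines, of total dimension $2n-1$, and put
$Z^\circ:=\pi^{-1}(X)$. The \textit{tangent incidence}
$A_S\subset Z^\circ$ is the set of lines tangent to a branch of $S$, and
$\overline{A_S}$ is its closure in $Z$.

Tangent lifts of complex geodesics foliate $Z^\circ$, and $d\pi$
identifies the tangent bundle of this foliation with $\OO_Z(-1)$. The
resulting map $\iota:\OO_{Z^\circ}(-1)\to T_{Z^\circ}$ is the
\textit{geodesic spray}. An ideal sheaf is \textit{invariant} if it is
stable under the local vector fields $\iota(v)$, and a subvariety is
invariant if its ideal is. Finally, put
\[
H:=\frac{K_{\overline X}+D}{n+1}.
\]
We take the following facts from \cite{HZ}.

\begin{proposition}\label{prop:input}
For a suitable choice of the finite cover, the following hold.
\begin{enumerate}
\item[\textup{(i)}] Some Galois conjugate $\rho$ of $\rho_0$ is the
monodromy of a polarizable complex variation of Hodge structure
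$\mathbb V$ with at least two Hodge types and unipotent local monodromy
along $D$. The group $(\rho_0,\rho)(\Gamma)$ is Zariski dense in
$\SL_{n+1}\times\SL_{n+1}$.
\item[\textup{(ii)}] If $\dim S=k$, the pullback $\mathbb V|_{Y_S}$ has a
flat idempotent endomorphism $\varpi_S$ of rank $k+1$ which preserves the
Hodge filtration.
\item[\textup{(iii)}] The spray extends to $\iota:\OO_Z(-1)\to T_Z$.
\item[\textup{(iv)}] The proper irreducible closed invariant subvarieties
of $Z^\circ$ are exactly the $A_S$, and $\dim A_S=2\dim S-1$.
\item[\textup{(v)}] We have $H^n=e(X)/(n+1)$. If $\dim S=k$, its closure
in $\overline X$ satisfies $H^k\cdot\overline S=e(S)/(k+1)$.
\end{enumerate}
\end{proposition}

In the numbering of \cite{HZ}, part (i) is Proposition 2.5 together with
the Claim in the proof of Proposition 2.10; it builds on \cite{BFMS,BU}.
Part (ii) is Step 2 of that proof. Here $\varpi_S$ is the Galois conjugate
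of the orthogonal projector onto the span of $\widetilde S$. It is central
among flat endomorphisms, hence of type $(0,0)$ by the theorem of the
fixed part. Part (iii) is Proposition 2.9. Part (iv) is Lemma 2.4 and
Proposition 4.2, and rests on Ratner's theorem. Part (v) is the pair of
Chern--Weil formulas (3.1) and (6.3), rewritten using \eqref{eq:e}.

\subsection{Nef bundles and intersection numbers}
Pullbacks, tensor products and exterior powers of nef vector bundles are
nef. On a smooth projective curve, a line bundle which receives a nonzero
map from a nef bundle has nonnegative degree
\cite[\S\S6.1--6.2]{Laz}.

For a polarizable complex variation on $X$ with unipotent local
monodromy, the Hodge filtration extends by subbundles to Deligne's
canonical extension, and its smallest nonzero step is nef. This is the
semipositivity theorem \cite{FF}; see
\cite[Remark 2.6 \& proof of Proposition 2.7]{HZ} for complex
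coefficients. Let $\cV$ be the canonical extension of $\mathbb V$, and let
\begin{equation}\label{eq:FF}
F\subset\cV,\qquad F'\subset\cV^*
\end{equation}
be the smallest nonzero steps of the two Hodge filtrations. Both are nef.
The bundle $F'$ is the annihilator of the largest proper step in $\cV$.
Since there are at least two Hodge types, $F'$ annihilates $F$.

We also write $H$ for $\pi^*H$, and put
$\xi:=c_1(\OO_Z(1))$ and $\eta:=\xi-H$.

\begin{lemma}\label{lem:numbers}
The classes $H$, $\eta$ and $\xi$ are nef. If $S$ has dimension $k$ and
codimension $c$, then
\[
\overline{A_S}\cdot\eta^{k-1}H^k=\frac{e(S)}{k+1},\qquad
\xi^{2c}\eta^{k-1}H^k=\binom{2c+1}{c}\frac{e(X)}{n+1}.
\]
\end{lemma}

\begin{proof}
The representation $\rho_0$ underlies the uniformizing variation, whose
Hodge line at a point of $\B^n\subset\PP^n$ is that point itself. Let
$\cV_0$ be its canonical extension, $L\subset\cV_0$ the extended Hodge
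line, and $Q:=\cV_0/L$. Semipositivity for $\cV_0$ and $\cV_0^*$ shows
that $L$ and $Q^*$ are nef.

The Higgs field is an isomorphism
\begin{equation}\label{eq:higgs}
\Tlog\simeq L^{-1}\otimes Q.
\end{equation}
This is clear on $X$. In Siegel coordinates $(z',z_n)$ at a cusp, the
fields $\partial/\partial z_i$ form a frame of $\Tlog$. The columns of
$\exp(z_nN)$ form a frame of $\cV_0$, where $N$ is the elementary matrix
sending the last basis vector to the first. The line $L$ is generated by
$(z_n,z',1)^t=\exp(z_nN)(0,z',1)^t$, and this section together with its
$n$ first derivatives is a frame of $\cV_0$. So \eqref{eq:higgs} holds
along $D$ as well.

The residues of $\cV_0$ are nilpotent, so its rational Chern classes
vanish \cite[Appendix B]{EV}. Hence \eqref{eq:higgs} gives $c_1(L)=H$. It
also identifies $Z$ with the bundle of lines in $Q$, and $\eta$ with the
class of $\OO_{\PP(Q)}(1)$. Thus $H$, $\eta$ and $\xi=\eta+H$ are nef.
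The Segre class of $Q$ is $c(Q)^{-1}=1+H$, which means that
\[
\pi_*\eta^{n-1}=1,\qquad\pi_*\eta^n=H,\qquad
\pi_*\eta^j=0\quad(j\neq n-1,n).
\]
Expanding $(\eta+H)^{2c}$, we obtain
\[
\xi^{2c}\eta^{k-1}H^k
=\left(\binom{2c}{c}+\binom{2c}{c+1}\right)H^n=\binom{2c+1}{c}H^n.
\]
The general fiber of $\overline{A_S}\to\overline S$ is a linear
$\PP^{k-1}$, so $\overline{A_S}\cdot\eta^{k-1}H^k=H^k\cdot\overline S$.
Now apply Proposition \ref{prop:input}(v).
\end{proof}

\subsection{The Wronskian of a vector subbundle}
Let $\cW$ be one of $\cV$, $\cV^*$ and $\mathfrak{sl}(\cV)$. It is
associated with an irreducible representation $W$ of $\SL_{n+1}$, and it
has a logarithmic connection $\nabla$ and trivial determinant. We say
that a subbundle $\cU\subset\cW$ \textit{degenerates on $S$} if
$\cU|_{Y_S}$ lies in a proper flat subbundle of $\cW|_{Y_S}$.

\begin{proposition}\label{prop:wronskian}
Let $r:=\rk\cW$, and let $\cU\subset\cW$ be a nef subbundle of rank
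$a\geq1$. There are a nef vector bundle $B$ on $Z$, an integer
$0\leq\nu\leq\binom{r-a+1}{2}$, and a nonzero morphism
\[
p:B\otimes\OO_Z(-\nu)\longrightarrow\OO_Z
\]
which vanishes along $\overline{A_S}$ whenever $\cU$ degenerates on $S$.
\end{proposition}

\begin{proof}
For a local frame $v$ of $\OO_Z(-1)$, write $\nabla_v:=\nabla_{\iota(v)}$.
This operator preserves $\pi^*\cW$, also over $D$, because
$d\pi(\iota(v))=v$ is a logarithmic vector. Let $\cU_j\subset\pi^*\cW$ be
the subsheaf generated by the $\nabla_v^iu$, where $i\leq j$ and $u$ is a
local section of $\pi^*\cU$. It does not depend on $v$. Put
$\cU_{-1}:=0$, $r_j:=\rk\cU_j$ and $d_j:=r_j-r_{j-1}$. Let $t\geq0$ be
the first index with $r_{t+1}=r_t$.

\Step{1}{We have $r_t=r$.}
We adapt the nonvanishing argument of \cite[Proposition 2.10]{HZ}, using
separate rationality in place of an extension theorem.

On a dense Zariski open set $Z'\subset Z^\circ$, the sheaf $\cU_t$ is a
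$\nabla_v$-stable subbundle. View $\PP(T_{\B^n})$ as the set of pairs
$(x,\ell)$, where $\ell\subset\PP^n$ is a line and $x\in\ell\cap\B^n$. The
preimage $\widetilde Z'\subset\PP(T_{\B^n})$ of $Z'$ is connected. In a
flat trivialization, $\cU_t$ becomes a $\Gamma$-equivariant holomorphic
map
\[
\Psi:\widetilde Z'\longrightarrow\Gr(r_t,W).
\]
It is locally constant in $x$ for fixed $\ell$. For fixed $x$ it is
rational in $\ell$, since $\cU_t$ is algebraic.

On a small open subset of $\widetilde Z'$, write
$\Psi(x,\ell)=\Psi_0(\ell)$, and choose two distinct points
$(x_1,\ell_0)$, $(x_2,\ell_0)$ in it. Take hyperplanes $\Sigma_i\ni x_i$
transverse to $\ell_0$. Sending $(y_1,y_2)$ to the line $y_1y_2$ is a
birational map $\Sigma_1\times\Sigma_2\dashrightarrow\Gr(2,\C^{n+1})$, and
a local isomorphism at $(x_1,x_2)$. Near this point,
\[
\Psi_0(y_1y_2)=\Psi(y_1,y_1y_2)=\Psi(y_2,y_1y_2)
\]
is holomorphic, and it is rational in each $y_i$ when the other is fixed.
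A holomorphic function on a product domain which is separately rational
is rational \cite[Chapter IX, \S5]{BM}. So $\Psi_0$ extends to a rational
map on $\Gr(2,\C^{n+1})$. By analytic continuation,
$\Psi(x,\ell)=\Psi_0(\ell)$ wherever both sides are defined.

The closure of the graph of $\Psi_0$ is therefore stable under
$(\rho_0,\rho)(\Gamma)$. By Proposition \ref{prop:input}(i) it is stable
under $\{1\}\times\SL_{n+1}$. For general $\ell$, the nonzero subspace
$\Psi_0(\ell)\subset W$ is thus a subrepresentation, and so $r_t=r$.

\Step{2}{Construction of $p$.}
Put
\[
B:=\bigotimes_{j=0}^t\bigwedge^{d_j}\pi^*\cU,\qquad
\nu:=\sum_{j=0}^tj\,d_j.
\]
The bundle $B$ is nef. We have $d_0=a$, while $d_1,\ldots,d_t$ are
positive with sum $r-a$. Hence $\nu\leq1+2+\cdots+(r-a)$. Define
\begin{equation}\label{eq:p}
p\Bigl(\bigotimes_{j}(u_{j,1}\wedge\cdots\wedge u_{j,d_j})
\otimes v^{\nu}\Bigr)
:=\bigwedge_{j=0}^t\ \bigwedge_{i=1}^{d_j}\nabla_v^ju_{j,i}
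\ \in\ \det\pi^*\cW\simeq\OO_Z.
\end{equation}
For a local function $g$, the Leibniz rule gives
\[
\nabla_v^j(gu)\equiv g\nabla_v^ju,\qquad
\nabla_{gv}^ju\equiv g^j\nabla_v^ju\pmod{\cU_{j-1}}.
\]
The error terms do not affect \eqref{eq:p}, because any $r_{j-1}+1$
sections of $\cU_{j-1}$ have zero exterior product. So $p$ is a
well-defined $\OO_Z$-linear map. At the generic point of $Z$, we can
choose the $u_{j,i}$ so that the $\nabla_v^ju_{j,i}$ give a basis of
$\cU_j/\cU_{j-1}$ for each $j$. Hence $p\neq0$.

\Step{3}{Vanishing.}
The leaf through a point of $A_S$ is the tangent lift of a disc contained
in $\widetilde S$. If $\cU$ degenerates on $S$, then along this leaf all
the $\nabla_v^ju$ lie in one proper flat subbundle. Thus \eqref{eq:p}
vanishes on $A_S$, and hence on its closure.
\end{proof}

\section{A B\'ezout inequality for invariant subvarieties}
\label{sec:bezout}

In this section $Z$ is any smooth complex projective variety, $\OO_Z(1)$
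is a line bundle with class $\xi$, and $\iota:\OO_Z(-1)\to T_Z$ is any
morphism. We write $\delta:=\iota(v)$ for a local frame $v$. Given a
nonzero ideal sheaf $\fa$, let $\fa_j$ be the ideal generated by the
$\delta^ig$ with $g\in\fa$ and $i\leq j$. It does not depend on $v$. Put
$\fa_{-1}:=0$. The union $\fa_\infty$ of the $\fa_j$ is the smallest
invariant ideal containing $\fa$. We denote its zero set by
$\mathrm V(\fa_\infty)$.

\begin{theorem}\label{thm:bezout}
Suppose that $\xi$ is nef, and that $\fa\neq0$ is the image of a morphism
$B\otimes\OO_Z(-\nu)\to\OO_Z$, with $B$ a nef vector bundle and
$\nu\geq0$. Let $m\geq1$, and let $\tau$ be a product of $\dim Z-m$ nef
divisor classes. Then
\[
\sum_I I\cdot\tau\leq\nu(\nu+m-1)^{m-1}\,\xi^m\tau,
\]
where $I$ runs over the irreducible components of $\mathrm V(\fa_\infty)$
of codimension $m$.
\end{theorem}

\subsection{Derivatives along an exceptional divisor}
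Fix a component $I$ of $\mathrm V(\fa_\infty)$ of codimension $m$. Let $R$
be the local ring of $Z$ at its generic point, with residue field
$\kappa=\C(I)$. In this subsection we regard the $\fa_j$ as ideals of $R$.

On the normalized blow-up of $\fa_\infty$, this ideal defines a Cartier
divisor which maps onto $\mathrm V(\fa_\infty)$. Choose a component $G$ of
that divisor with image $I$. Let $w$ be the order of vanishing along $G$,
and $R_w$ its valuation ring. The residue field $\C(G)$ of $R_w$ has
transcendence degree $m-1$ over $\kappa$. For $0\leq j\leq\infty$, choose
$h\in\fa_j$ with $w(h)$ minimal, and set
\[
K_j:=\kappa\bigl((g/h)|_G: g\in\fa_j\bigr)\subset\C(G).
\]
This field does not depend on $h$.

\begin{lemma}\label{lem:valuation}
The subvariety $I$ is invariant, and $K_{m-1}$ has transcendence degree
$m-1$ over $\kappa$.
\end{lemma}

\begin{proof}
We first show that $\delta$ acts on $\C(G)$, and then follow the growth
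of the fields $K_j$.

\Step{1}{The derivation $\delta$ does not lower $w$.}
Take $h\in\fa_\infty$ with $w(h)$ minimal. Since
$\delta\fa_\infty\subset\fa_\infty$, the identity
\begin{equation}\label{eq:quotient}
\delta\Bigl(\frac gh\Bigr)=\frac{\delta g}{h}-\frac gh\cdot\frac{\delta h}{h}
\end{equation}
shows that $\delta$ preserves the ring $R[\fa_\infty/h]$. A derivation of
a Noetherian domain containing $\mathbb Q$ preserves its integral closure
\cite{Seidenberg}. As $R_w$ is a localization of this integral closure,
$\delta R_w\subset R_w$.

Let $s$ be a uniformizer of $R_w$. Then $\fa_\infty R_w=(s^q)$ with
$q\geq1$, and this ideal is $\delta$-stable. From
$qs^{q-1}\delta s\in(s^q)$ we get $\delta s\in(s)$. Therefore
\[
w(\delta g)\geq w(g)\qquad(g\in R_w).
\]
In particular, $\delta$ preserves the maximal ideal $(s)\cap R$ of $R$, so
$I$ is invariant. Also, $\delta$ induces a derivation of $\C(G)$ which
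preserves $\kappa$. Finally, $w$ has the same minimum on all the $\fa_j$,
so a single $h\in\fa$ serves to define all the $K_j$.

\Step{2}{Growth of the transcendence degree.}
The fields $K_j$ now increase, and their union $K_\infty$ is the function
field of the image of $G$ in the blow-up of $\fa_\infty$. Normalization is
finite, so $K_\infty$ has transcendence degree $m-1$ over $\kappa$. Since
$(\delta h/h)|_G\in K_1$, formula \eqref{eq:quotient} gives
\begin{equation}\label{eq:fields}
\delta K_i\subset K_{i+1}\quad(i\geq0),\qquad
K_{i+1}=K_i(\delta K_i)\quad(i\geq1).
\end{equation}

Suppose that $K_{j+1}$ is algebraic over $K_j$ for some $j\geq0$, and let
$K'$ be the algebraic closure of $K_j$ in $\C(G)$. Then
$\delta K_j\subset K_{j+1}\subset K'$. Differentiating minimal polynomials
over $K_j$ shows that $\delta K'\subset K'$. By \eqref{eq:fields} and
induction, $K_\infty\subset K'$. Hence the transcendence degree of $K_j$
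increases strictly with $j$ until it equals $m-1$. It reaches this value
by $j=m-1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bezout}}
Choose a birational morphism $f:\widehat Z\to Z$, with $\widehat Z$ smooth
and projective, such that $\fa_j\OO_{\widehat Z}=\OO_{\widehat Z}(-E_j)$
for effective divisors $E_j$, where $j\in\{0,m-1,\infty\}$. We omit $f^*$
from the notation for divisor classes.

\Step{1}{For $j\in\{0,m-1\}$, the class $M_j:=(\nu+j)\xi-E_j$ is nef.}
By the Leibniz rule, $g\otimes v^i\mapsto\delta^ig$ defines an
$\OO_Z$-linear surjection $\fa\otimes\OO_Z(-i)\to\fa_i/\fa_{i-1}$. So
$\fa_i/\fa_{i-1}$ is a quotient of $B\otimes\OO_Z(-\nu-i)$.

Let $\varphi:C\to\widehat Z$ be a map from a smooth projective curve. Put
$\psi:=f\circ\varphi$ and $\Lambda:=\varphi^*\OO_{\widehat Z}(-E_j)$. The
natural map $\psi^*\fa_j\to\Lambda$ is surjective. Let $i\leq j$ be the
least index for which $\psi^*\fa_i\to\Lambda$ is nonzero. By right
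exactness of $\psi^*$, this map factors through
$\psi^*(\fa_i/\fa_{i-1})$. We obtain a nonzero map
\[
\psi^*B\longrightarrow\Lambda\otimes\psi^*\OO_Z(\nu+i).
\]
Its target has nonnegative degree because $B$ is nef. Since $\xi$ is nef
and $i\leq j$, it follows that $\deg\varphi^*M_j\geq0$.

\Step{2}{The contribution of each component.}
Put $M:=M_{m-1}$. The variety $\widehat Z$ dominates the normalized
blow-up of $\fa_\infty$. For each $I$, let $G_I\subset\widehat Z$ be the
strict transform of the divisor $G$ chosen above. Since $\fa$ vanishes on
$I=f(G_I)$, the $G_I$ are distinct components of $E_0$.

The generic fiber $\Phi$ of $G_I\to I$ is an integral projective variety
of dimension $m-1$ over $\kappa=\C(I)$. The restriction of $M$ to $\Phi$
is the line bundle $\OO_{\widehat Z}(-E_{m-1})|_\Phi$. Generators of
$\fa_{m-1}$ at the generic point of $I$ generate this line bundle. They
define a morphism from $\Phi$ to a projective space over $\kappa$, whose
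image has function field $K_{m-1}$. By Lemma \ref{lem:valuation}, this
morphism is generically finite onto its image. So the degree $d_I$ of
$M^{m-1}$ on $\Phi$ is a positive integer, and the projection formula
gives
\[
G_I\cdot M^{m-1}\tau=d_I\,(I\cdot\tau)\geq I\cdot\tau.
\]

\Step{3}{Summation.}
Products of nef classes are nonnegative on effective cycles. Hence
\[
\sum_II\cdot\tau
\leq E_0\cdot M^{m-1}\tau
\leq\nu\,\xi M^{m-1}\tau
\leq\nu(\nu+m-1)^{m-1}\xi^m\tau.
\]
The second inequality holds because $\nu\xi-E_0$ is nef. For the third,
replace the factors $M$ one at a time by $(\nu+m-1)\xi=M+E_{m-1}$. \qed

\section{Proof of the main theorem}\label{sec:proof}

\subsection{From the Wronskian to Euler characteristics}
We return to the setting of Section \ref{sec:wronskian}.

\begin{proposition}\label{prop:estimate}
Let $\cU\subset\cW$, $r$ and $a$ be as in Proposition
\ref{prop:wronskian}, and put $\nu_0:=\binom{r-a+1}{2}$. The subvarieties
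$S\in\Tmax_c(X)$ on which $\cU$ degenerates satisfy
\begin{equation}\label{eq:estimate}
\sum_Se(S)\leq\frac{n+1-c}{n+1}\binom{2c+1}{c}\,
\nu_0(\nu_0+2c-1)^{2c-1}\,e(X).
\end{equation}
\end{proposition}

\begin{proof}
Let $\fa$ be the image of $p$, and let $S$ be as in the statement. The
ideal of $\overline{A_S}$ is invariant and contains $\fa$, so
$\overline{A_S}$ lies in a component $I\neq Z$ of
$\mathrm V(\fa_\infty)$. By Lemma \ref{lem:valuation} and Proposition
\ref{prop:input}(iv), $I\cap Z^\circ=A_T$ for some totally geodesic
subvariety $T$. Projecting to $X$ gives $S\subset T$, so $S=T$ by
maximality.

Thus the $\overline{A_S}$ are distinct components of
$\mathrm V(\fa_\infty)$ of codimension $2c$. Apply Theorem
\ref{thm:bezout} with $m=2c$ and $\tau=\eta^{k-1}H^k$, where $k=n-c$.
Lemma \ref{lem:numbers} evaluates both sides, and $\nu\leq\nu_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
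By Lemma \ref{lem:cover}, we may work on the cover of Section
\ref{sec:wronskian}. Let $F$ and $F'$ be the nef bundles \eqref{eq:FF}.

\Step{1}{Arbitrary codimension.}
Since $F'$ annihilates $F$, the nef subbundle $\cU:=F\otimes F'$ of
$\cV\otimes\cV^*$ lies in $\cW:=\mathfrak{sl}(\cV)$. For any $S$, the
idempotent $\varpi_S$ preserves $F$, so the flat linear form
$u\mapsto\tr(\varpi_Su)$ vanishes on $\cU|_{Y_S}$. This form is nonzero on
$\cW|_{Y_S}$ because $\varpi_S$ is not a scalar. Hence $\cU$ degenerates
on every $S$.

Here $r=(n+1)^2-1$ and $c\leq n-1$, so
\[
\nu_0+2c-1\leq\binom r2+2n-3\leq\tfrac12(n+1)^4.
\]
Since $\binom{2c+1}{c}\leq4^c$, inequality \eqref{eq:estimate} gives
\eqref{eq:main}.

\Step{2}{Hypersurfaces, when $F$ or $F'$ has rank one.}
Suppose that $F$ has rank one. On the connected manifold $Y_S$ it is
preserved by $\varpi_S$, so it lies in the image or in the kernel of
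$\varpi_S$. Thus $F\subset\cV$ degenerates on every $S$. If $F'$ has rank
one, the transpose of $\varpi_S$ gives the same conclusion for
$F'\subset\cV^*$. In both cases $\nu_0=n(n+1)/2$. For $c=1$, the constant
in \eqref{eq:estimate} is
\[
\frac{3n}{n+1}\,\nu_0(\nu_0+1)=\tfrac34n^2(n^2+n+2)\leq\tfrac32n^4.
\]

\Step{3}{Hypersurfaces, when $F$ and $F'$ have rank at least two.}
For a hypersurface $S$, the kernel of $\varpi_S$ is a flat line bundle.
Since $\varpi_S$ preserves $F$, either $F|_{Y_S}$ lies in the image of
$\varpi_S$, or it contains the kernel. In the second case $F'|_{Y_S}$
lies in the annihilator of that kernel. So at least one of $F\subset\cV$
and $F'\subset\cV^*$ degenerates on $S$. For both of them,
$\nu_0+1\leq\binom n2+1\leq n^2/2$. Adding the two instances of
\eqref{eq:estimate} gives a constant of at most
$2\cdot3\cdot(n^2/2)^2=\frac32n^4$. This proves \eqref{eq:hyp}. \qed

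\subsection{Proof of Corollary \ref{cor:count}}
(i) Each $e(S)$ is a positive integer, and it is even for a compact curve.
Sum \eqref{eq:main} over $c$, or use \eqref{eq:hyp} when $n=2$. The
comparison with the volume follows from \eqref{eq:e} and
$(n+1)!\leq(n+1)^n$.

(ii) By Lemma \ref{lem:cover}, we may assume that $\Gamma$ is
torsion-free. For an isolated $S$ of codimension $c$, choose a chain
\[
\B^n=\widetilde T_0\supsetneq\widetilde T_1\supsetneq\cdots
\supsetneq\widetilde T_l=\widetilde S
\]
of balls with locally finite $\Gamma$-orbits which cannot be refined. For
$i\geq1$, the ball $\widetilde T_i$ defines a maximal totally geodesic
subvariety of $Y_{T_{i-1}}$, where $Y_{T_0}:=X$. Its normalization
finitely covers $Y_{T_i}$, so its Euler characteristic is at least
$e(T_i)$ in absolute value. Since $S$ is isolated, $Y_{T_{i-1}}$ is a
non-arithmetic ball quotient of dimension between $2$ and $n$.

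Fix the sequence $(c_1,\ldots,c_l)$ of successive codimensions. Applying
\eqref{eq:main} $l$ times, we see that the $S$ admitting a chain of this
type contribute at most $\prod_i(n+1)^{8c_i}e(X)=(n+1)^{8c}e(X)$. There
are $2^{c-1}$ such sequences.

(iii) If $\Gamma_S^0$ is trivial, then $\Gamma_S$ is a lattice in
$\PU(k,1)$. By the Kazhdan--Margulis theorem \cite{KM}, $e(S)$ is then
bounded below by a positive constant depending only on $n$. So Theorem
\ref{thm:main} bounds the number of these $S$.

Now let $S$ be maximal with $\Gamma_S^0\neq1$. The fixed set of
$\Gamma_S^0$ is a proper complex totally geodesic ball containing
$\widetilde S$. Its translates are locally finite because $\Gamma$ acts
properly, so it equals $\widetilde S$ by maximality. Thus $S$ is
determined by the conjugacy class of $\Gamma_S^0$, which is the isotropy
group of a general point of $\widetilde S$. Samet proved that the number
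of conjugacy classes of isotropy groups of a lattice is at most its
covolume times a constant depending only on the symmetric space
\cite[Theorem 1.3]{Samet}. \qed

\begin{remark}
Theorem \ref{thm:main} also gives an arithmeticity criterion in which the
volume of $X$ does not appear. Let $X$ be a smooth compact non-arithmetic
surface and $C\subset X$ a union of distinct totally geodesic curves $S$.
Put $e:=\sum_Se(S)$, and let $q$ be the number of unordered pairs of
distinct local branches of $C$ through a common point. Such branches are
smooth and transverse, and $K_X\cdot C=3e/2$. So adjunction gives
$C^2=2q-e/2$. By the Hodge index theorem,
\[
C^2\leq\frac{(H\cdot C)^2}{H^2}=\frac{3e^2}{4e(X)}\leq18e.
\]
Hence $q\leq37e/4$. A configuration with more crossings than this can
occur only on an arithmetic surface.
\end{remark}

\section{Lower bounds from a Deligne--Mostow lattice}\label{sec:example}

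\subsection{The lattice}
Let $\mu:=\frac1{18}(7,7,7,7,8)$, and let $\overline{\mathcal M}_{0,5}$ be
the moduli space of stable rational curves with five marked points. Its
boundary consists of ten curves $D_{ij}$. Two of them meet, in one point,
exactly when their index pairs are disjoint. Put
\[
\theta_{ij}:=1-\mu_i-\mu_j,\qquad\text{so that}\qquad
\theta_{ij}=\tfrac29,\quad\theta_{i5}=\tfrac16\qquad(i,j\leq4).
\]

These weights satisfy Mostow's half-integrality condition, and we use the
following facts from \cite{DM,Mostow,Thurston}. The surface
$\overline{\mathcal M}_{0,5}$ carries an $\mathfrak S_4$-invariant complex
hyperbolic cone metric. It is smooth on $\mathcal M_{0,5}$ and has angle
$2\pi\theta_{ij}$ along $D_{ij}$. The quotient by $\mathfrak S_4$ is a
compact orbifold $X=\Gamma\backslash\B^2$, in which the images of $D_{12}$
and $D_{45}$ are the images of mirrors of complex reflections of orders
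$9$ and $6$. The lattice $\Gamma$ is non-arithmetic: the fractional parts
of the $7\mu_i$ have sum $3$, so the corresponding Galois conjugate of the
Hermitian form is indefinite.

\begin{lemma}\label{lem:seven}
We have $e(X)=2/81$, and $X$ contains three totally geodesic curves with
$\sum_Se(S)=14/81$.
\end{lemma}

\begin{proof}
We have $\chi(\mathcal M_{0,5})=2$, and each open boundary stratum has
Euler characteristic $-1$. The Gauss--Bonnet formula for cone manifolds
\cite{McMullen} weights each stratum by the product of the $\theta_{ij}$
over the boundary curves containing it. Therefore
\[
24\,e(X)=2-\Bigl(6\cdot\tfrac29+4\cdot\tfrac16\Bigr)
+\Bigl(3\cdot\tfrac29\cdot\tfrac29+12\cdot\tfrac29\cdot\tfrac16\Bigr)
=\tfrac{16}{27}.
\]

Let $C$ be the closure of the curve of configurations
$(x,-x,y,-y,\infty)$, with $[x:y]\in\PP^1$. It is fixed pointwise by the
isometry $(12)(34)$, so it is totally geodesic. It meets the boundary at
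the four points $x=0$, $y=0$ and $x=\pm y$. Only curves $D_{ij}$ with
$i,j\leq4$ pass through these points, and $C$ is transverse to them. So
$C$ is a hyperbolic sphere with four cone points of angle
$2\pi\cdot\frac29$. Similarly, $D_{ij}$ has a cone point of angle
$2\pi\theta_{kl}$ where it meets $D_{kl}$.

The stabilizers of $D_{12}$, $D_{45}$ and $C$ in $\mathfrak S_4$ have
orders $4$, $6$ and $8$, and act on these curves with kernels of orders
$2$, $1$ and $2$. For their images $S\subset X$ we obtain the following
table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
&\text{angles}/2\pi&\text{area}/2\pi&\text{degree over }S&\#\Gamma_S^0&e(S)\\\hline
D_{12}&\frac29,\frac16,\frac16&\frac49&2&9&\frac2{81}\\
D_{45}&\frac29,\frac29,\frac29&\frac13&6&6&\frac1{108}\\
C&\frac29,\frac29,\frac29,\frac29&\frac{10}9&4&2&\frac5{36}
\end{array}
\]
The last column has sum $14/81$.
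\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
We use the homomorphism induced by forgetting the fifth point. Such maps
between Deligne--Mostow quotients are studied in \cite{Deraux}.

The orbifold fundamental group of $\mathcal M_{0,5}/\mathfrak S_4$ is the
braid group $\langle\sigma_1,\sigma_2,\sigma_3\rangle$ on four strands
modulo its center, which is generated by $(\sigma_1\sigma_2\sigma_3)^4$.
Meridians around the images of $D_{12}$ and $D_{45}$ are $\sigma_1$ and
$(\sigma_1\sigma_2)^3$. Since $\B^2$ is simply connected, $\Gamma$ is
obtained by adding the relations
\[
\sigma_1^9=(\sigma_1\sigma_2)^{18}=1.
\]
The $(2,3,9)$ triangle group has the presentation
\[
\Delta=\langle\alpha,\beta\mid
\alpha\beta\alpha=\beta\alpha\beta,\ (\alpha\beta)^3=\alpha^9=1\rangle.
\]
Since $(\alpha\beta\alpha)^2=(\alpha\beta)^3=1$, the assignment
$\sigma_1,\sigma_3\mapsto\alpha$, $\sigma_2\mapsto\beta$ defines a
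surjection $\phi:\Gamma\to\Delta$.

Let $\widetilde S$ be the mirror of the complex reflection $\sigma_1$.
Every holomorphic isometry preserving $\widetilde S$ commutes with
$\sigma_1$. So $\phi(\Gamma_S)$ lies in the centralizer of $\alpha$ in the
Fuchsian group $\Delta$. This centralizer is $\langle\alpha\rangle$, of
order $9$.

The group $\Delta$ is infinite and residually finite, so it has subgroups
$\Delta_j$ of finite index $N_j\to\infty$. Fix a torsion-free subgroup
$\Gamma'\subset\Gamma$ of finite index $b$, and put
\[
\Gamma_j:=\Gamma'\cap\phi^{-1}(\Delta_j),\qquad
X_j:=\Gamma_j\backslash\B^2.
\]
Then $N_j\Vol(X)\leq\Vol(X_j)\leq bN_j\Vol(X)$. The lifts of $S$ to $X_j$
are indexed by $\Gamma_j\backslash\Gamma/\Gamma_S$, which maps onto
$\Delta_j\backslash\Delta/\langle\alpha\rangle$. All totally geodesic
curves on a surface are maximal, so
\[
\#\Tmax(X_j)\geq\frac{N_j}{9}\geq\frac{\Vol(X_j)}{9b\Vol(X)}.
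\]
Finally, Lemmata \ref{lem:cover} and \ref{lem:seven} give
$\sum_{S\in\Tmax(X_j)}e(S)\geq7\,e(X_j)$. \qed

\end{document}
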